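\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Two State Games Without a Mean Field Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Nash equilibria of $N$-player games with mean field interaction need not converge as $N\to\infty$. This happens even when each player has two states, the data are polynomial, the jump rates are bounded away from zero, and every $N$-player game has exactly one closed-loop equilibrium. For a whole interval of initial distributions, two subsequences converge to two different equilibria of the mean field game. Genericity does not remove the phenomenon: it occurs on a residual subset of an open set of smooth games. If the costs may change abruptly at one date, it occurs for every game in an open set and almost every horizon. The cause is a shock of the Nash system which can either stay pinned to the lattice or travel.
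\end{abstract}

\maketitle

\section{Introduction}

The convergence of finite state $N$-player games to a mean field game was first proved in \cite{gomes}, for short horizons. It holds for every horizon when the master equation has a smooth solution, for instance under Lasry--Lions monotonicity \cite{bayraktarcohen,cecchinpelino}, by the method of \cite{cdll}. Carmona and Wang \cite{cw} introduced a weak formulation of finite state games in which strategies may depend on the whole past. Without monotonicity, they proved that mean field equilibria exist. When the rates do not depend on the mean field, they also proved that each of these equilibria yields approximate equilibria of the $N$-player games. In the other direction, for diffusions, limit points of closed-loop approximate equilibria are weak mean field equilibria \cite{lacker,lackerleflem,djete}.

\vspace{3mm}
These results leave a basic question open. In the usual models the $N$-player game has exactly one equilibrium, while the mean field game may have several. Do the exact equilibria converge, and which mean field equilibrium do they select? The question is stated in this form in \cite{djs}. For closed-loop strategies it has been studied mainly with two states. Convergence to the entropy solution of the master equation was proved for a symmetric coordination game in \cite{cdfp}, and for a related game in \cite{bayraktarzhang}, following a conjecture of \cite{hajek}. For open-loop equilibria of diffusion games, selection theorems are known in linear-quadratic models \cite{delaruefoguen,cecchindianetti} and, for generic initial conditions, in submodular potential games \cite{djs}. All of this suggests that the limit should exist at least for two states, or at least for generic data.

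\vspace{3mm}
We show that both expectations are false, within the setting of \cite{cw}. Theorem \ref{thm:smooth} gives an open set of smooth two state games in which the generic game, in the sense of Baire, has no mean field limit. For every initial distribution in an interval, the majority ends in one state along one subsequence and in the other state along another. Some of these games have polynomial data, quadratic action costs, and rates that depend only on the action. Theorem \ref{thm:ae} is a counterpart in the sense of measure. It concerns games whose data are constant in time apart from one change at a fixed date. There, every game in an open set has no limit for almost every horizon. No selection principle can therefore hold for all two state games, or for generic ones.

\vspace{3mm}
The mechanism is as follows. Near a discontinuity of the master equation, the Nash system acts as a nonconservative difference scheme with mesh $1/N$. If the discontinuity sits on a single edge of the lattice, one player decides the collective outcome and acts accordingly, and this can pin the shock. If it is spread over a few edges, no player has enough influence, and the shock travels. We arrange for both behaviours to be stable for the same data. Which one occurs depends on the position of the shock within a lattice cell, and that position changes with $N$.

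\vspace{3mm}
Several earlier works are related to ours. Sequences of equilibria that do not converge to the mean field game appear in \cite{doncel}, but there the finite games have many equilibria. Pinning of lattice fronts is classical \cite{keener}, as is the dependence of nonconservative shock speeds on the scheme \cite{houlefloch}. Lemma \ref{lem:pivot} is a form of Lacker's observation \cite{lacker} that players are rarely influential. Proposition \ref{prop:comparison} compares two solutions after a shift of order $1/N$, an idea used for open-loop equilibria in \cite{djs}.

\vspace{3mm}
Section 2 describes the games. In Section 3 we reduce the Nash system to a lattice equation and exhibit the two kinds of shock. Section 4 treats smooth games, and Section 5 games with one change of regime. The appendix proves uniqueness of the $N$-player equilibrium.

\section{Two State Games and Their Mean Field Limit}

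\subsection{Notations}
Each player is in state $0$ or $1$, and $x\in[0,1]$ is the proportion of players in state $1$. For a function $\phi$ on $I_N=\{0,1/N,\dots,1\}$ we write $D^\pm\phi(x)=\phi(x\pm1/N)-\phi(x)$. The symbol $o(1)$ refers to $N\to\infty$. A set is residual if it contains a countable intersection of dense open sets.

\subsection{The game with $N$ players}
Actions belong to $A=[0,1]^2$. A player in state $i$ who uses the action $\alpha$ changes state at rate $q_i(t,\alpha,x)$ and pays the running cost $f_i(t,\alpha,x)$. At time $T$ she pays $g_i(x)$.

\begin{hypothesis}\label{hyp}
The functions $q_i,f_i,g_i$ are $C^\infty$. The rates $q_i$ are positive and affine in $\alpha$, and $D^2_\alpha f_i$ is positive definite.
\end{hypothesis}

These games form an open subset $\mathcal G_T$ of a Fr\'echet space, for the $C^\infty$ topology. In Section 5 we also allow one discontinuity in time, and differential equations are then understood almost everywhere. Set
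\[
H_0(t,x,z)=\min_{\alpha\in A}\{f_0-zq_0\},\qquad H_1(t,x,z)=\min_{\alpha\in A}\{f_1+zq_1\}.
\]
The minimizers are unique and locally Lipschitz in $(x,z)$. Let $\lambda(t,x,z)$ and $\mu(t,x,z)$ be the corresponding values of $q_0$ and $q_1$. By concavity of $H_i$ in $z$, $\lambda$ is nondecreasing and $\mu$ is nonincreasing in $z$.

As in \cite{cw}, a strategy is an $A$-valued process which is predictable for the filtration generated by the states of all players. We write $X^N_t$ for the proportion in state $1$. The following standard fact is proved in the appendix.

\begin{proposition}\label{prop:unique}
The $N$-player game has a unique Nash equilibrium, up to null sets. Let $V_i(t,x)$ be the equilibrium cost to go of a player in state $i$ when $X^N_t=x$, and let $\zeta(t,x)=V_0(t,x)-V_1(t,x+\frac1N)$. Then $X^N$ has generator
\[
\cL\phi=N(1-x)\lambda\big(t,x,\zeta(x)\big)D^+\phi+Nx\,\mu\big(t,x,\zeta(x-\tfrac1N)\big)D^-\phi,
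\]
and $V$ solves the Nash system
\begin{equation}\label{eq:nash}
\begin{aligned}
(\partial_t+\cL)V_0+H_0(t,x,\zeta(x))&=\lambda(t,x,\zeta(x))D^+V_0,&&x<1,\\
(\partial_t+\cL)V_1+H_1(t,x,\zeta(x-\tfrac1N))&=\mu(t,x,\zeta(x-\tfrac1N))D^-V_1,&&x>0,
\end{aligned}
\end{equation}
with $V_i(T,\cdot)=g_i$. The undefined values $V_0(t,1)$ and $V_1(t,0)$ cancel from \eqref{eq:nash}.
\end{proposition}

For fixed $N$, the solution depends continuously on the data. We put $Z=V_0-V_1$ and $\rho=|D^+V|+|D^-V|+1/N$. The function $\rho$ measures the influence of one player. It can be of order one, but it is small on average along the population path.

\begin{lemma}\label{lem:pivot}
Let $\cL'$ be a birth and death generator whose rates on $I_N\cap[\frac15,\frac45]$ differ from those of $\cL$ by a bounded amount. Then, for large $N$,
\[
|(\partial_t+\cL')V_i+H_i(t,x,Z)|\le C\rho\quad\text{on this set},\qquad
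\EE\int_t^{T\wedge\sigma}\rho(s,X'_s)\,ds\le CN^{-1/2}.
\]
Here $X'$ has generator $\cL'$, $\sigma$ is its exit time from $[\frac15,\frac45]$, and $C$ does not depend on $N$ or on the starting point.
\end{lemma}

\begin{proof}
The costs $V_i$ are bounded uniformly in $N$. Both $\zeta(x)$ and $\zeta(x-1/N)$ are within $\rho$ of $Z(x)$, so the first bound follows from \eqref{eq:nash}. The martingale part of $V(s,X'_s)$, stopped at $\sigma$, is therefore bounded. Both jump rates are at least $cN$, so its expected quadratic variation gives $N\,\EE\int\rho^2ds\le C$.
\end{proof}

\subsection{The mean field game}
A mean field equilibrium starting from $x$ is a path $\xi$ which, together with some $\bar z$, solves
\begin{equation}\label{eq:mfg}
\begin{aligned}
\dot\xi&=(1-\xi)\lambda(t,\xi,\bar z)-\xi\mu(t,\xi,\bar z),&\xi_0&=x,\\
\dot{\bar z}&=-(H_0-H_1)(t,\xi,\bar z),&\bar z_T&=(g_0-g_1)(\xi_T).
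\end{aligned}
\end{equation}
Indeed, $\bar z$ is the difference of the two values of a player facing $\xi$, and the first line is the consistency condition.

\begin{definition}
A game \emph{oscillates} on an interval $J$ if there are two sequences $N^0_k,N^1_k\to\infty$ with the following property. For every $x\in J$, let the initial states be independent with mean $x$. Then, for $\sigma=0,1$, the process $X^{N^\sigma_k}$ converges in probability, uniformly on $[0,T]$, to a mean field equilibrium $\xi^\sigma$ starting from $x$, and $\xi^0_T<\frac12<\xi^1_T$.
\end{definition}

\section{The Nash System Near a Shock}

\subsection{Reference games}
We fix the constants
\[
K=10^6,\qquad\beta=K^{-2},\qquad\kappa=K^{-3},\qquad\varepsilon=K^{-4},\qquad\delta=K^{-5}.
\]
All horizons are at most a small absolute constant $T_0\le\delta/(100K)$. A width $\omega\le\delta/10$ will be chosen last. Let $\gamma$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac12-\omega]$, equal to $1$ on $[\frac12+\omega,\infty)$, and strictly between $0$ and $1$ elsewhere. We call $(\frac12-\omega,\frac12+\omega)$ the \emph{ramp}.

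A \emph{reference game} is specified by thresholds $\theta(t)\in[-1,2]^4$, a number $B_0\ge\frac12$, and a function $c(t)\ge0$ such that $B(t):=B_0+\int_t^Tc\le1+\beta$. Its data are
\begin{align*}
q_0&=\kappa+2\alpha_1+4K\alpha_2,\qquad q_1=\kappa+1.96\,\alpha_1+2K\alpha_2,\\
f_0&=\tfrac\varepsilon2|\alpha|^2+2(\theta_1-\tfrac12)\alpha_1+4K(\theta_2-\tfrac12)\alpha_2+x-c(t)\gamma(x),\\
f_1&=\tfrac\varepsilon2|\alpha|^2-1.96(\theta_3-\tfrac12)\alpha_1-2K(\theta_4-\tfrac12)\alpha_2-x-c(t)\gamma(x),\\
g_0&=(1-B_0)(\gamma-\tfrac12)+\varepsilon x,\qquad g_1=-B_0(\gamma-\tfrac12)-\varepsilon x.
\end{align*}
A game is \emph{nearby} if its data are at distance less than $\delta$ from these in the $C^2$ norm in $(\alpha,x)$, uniformly in $t$. Throughout Section 3 we consider a nearby game.

Each of the four action components has its own threshold. Suppose that $|z|\le5$ and $|z+\frac12-\theta_k|\ge\varepsilon$. Then the derivative of the minimized expression with respect to the corresponding component has a strict sign on $A$, so this component equals $0$ or $1$. In state $0$ it equals $1$ when $z+\frac12$ is above the threshold, and in state $1$ when $z+\frac12$ is below it. We refer to this as \emph{saturation}.

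\subsection{A lattice equation}
Identify $x=n/N$ with the site $n$, and call $(n,n+1)$ the edge $n$. For edges in the \emph{window} $|n/N-\frac12|\le\delta$, let $Nr_n$ and $N\ell_n$ be the equilibrium rates of the jumps $n\to n+1$ and $n+1\to n$. Give every other edge of $\mathbb Z$ the rates of the nearest edge of the window. Let $Y$ be the resulting chain on $\mathbb Z$, and set
\[
u_n=\EE_{t,n}[\gamma(Y_T/N)],\qquad W_n=\EE_{t,n}\int_t^Tc(s)\gamma(Y_s/N)\,ds.
\]
We regard these as functions of $\tau=N(T-t)$. When we speak of lattice quantities, dots and words such as ``later'' refer to $\tau$. A birth and death chain is monotone, so $p_n:=u_{n+1}-u_n\ge0$, and
\begin{equation}\label{eq:lattice}
\dot u_n=r_np_n-\ell_{n-1}p_{n-1}.
\end{equation}
Initially $u_n=0$ for $n\le n_0:=\lfloor N(\frac12-\omega)\rfloor$ and $u_n=1$ for $n\ge n_1:=\lceil N(\frac12+\omega)\rceil$. We write $M=n_1-n_0$, and
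\begin{gather*}
z_n=u_n+Bp_n,\\
r(z)=\one_{z>\theta_1}+2K\one_{z>\theta_2},\qquad\ell(z)=0.98\,\one_{z<\theta_3}+K\one_{z<\theta_4}.
\end{gather*}

\begin{lemma}\label{lem:reduction}
If $T_0$ is small enough, the following holds for large $N$, uniformly over nearby games. We have $\EE_{t,n/N}[\gamma(X^N_T)]=u_n+o(1)$ and $|Z+\frac12-u_n|\le\kappa$. At any time at which
\begin{equation}\label{eq:W}
\sup_n|W_n-(B-B_0)u_n|\le\kappa/8,
\end{equation}
we also have $|\zeta+\frac12-z_n|\le\kappa/2$ and, for all $n\in\mathbb Z$,
\begin{equation}\label{eq:rates}
\begin{aligned}
r(z_n-\kappa)-\kappa&\le r_n\le r(z_n+\kappa)+\kappa,\\
\ell(z_n+\kappa)-\kappa&\le\ell_n\le\ell(z_n-\kappa)+\kappa.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
With probability $1-o(1)$, each of $X^N$ and $Y/N$ moves by less than $\delta/4$. If they start within $\delta/2$ of $\frac12$, they can be coupled to coincide on this event. Otherwise neither reaches the ramp. This proves the first assertion, and its analogue for $W$.

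A given player jumps with probability at most $5KT_0$. Her running cost, apart from the term $-c\gamma$, is bounded by an absolute constant. Hence, with errors at most $CT_0+\varepsilon+\delta+o(1)\le\kappa/8$,
\[
V_0\approx(1-B_0)(u_n-\tfrac12)-W_n,\qquad V_1\approx-B_0(u_n-\tfrac12)-W_n.
\]
The bounds on $Z$ and $\zeta$ follow. In the window, $(1-x)q_0$ and $xq_1$ are within $\kappa$ of $\alpha_1+2K\alpha_2$ and $0.98\alpha_1+K\alpha_2$, so saturation gives \eqref{eq:rates}. Outside the window, $z_n$ is within $o(1)$ of its value at the nearest edge of the window, so \eqref{eq:rates} holds there too.
\end{proof}

We will control the tails of $u$ with the finite sums
\[
\Psi^-_a=\sum_{j\le a}2^{a-j}u_j,\qquad\Psi^+_b=\sum_{j\ge b}2^{j-b}(1-u_j).
\]

\begin{lemma}\label{lem:wall}
(i) Suppose that on $[\tau_0,\tau]$ we have $r_a\le\varrho\,\ell_{a-1}$, and $r_j\le0.99\,\ell_{j-1}$ for $j<a$. Then
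\[
u_{a-k}(\tau)\le u_a(\tau_0)+100\varrho\,(0.99)^k,\qquad k\ge0.
\]
(ii) We always have $\dot\Psi^-_a\le4K(1+2\Psi^-_a)$. If $\ell_{j-1}\ge L$ and $r_j\le\varrho L$ for all $j\le a$, with $\varrho\le1/12$, then $\dot\Psi_a^-\le L(\varrho-\Psi^-_a/3)$.

\noindent The mirror statements hold for $1-u_{b+k}$ and $\Psi^+_b$, with $r_j$ and $\ell_{j-1}$ exchanged.
\end{lemma}

\begin{proof}
(i) Let $\psi_{a+1}=1$ and $\psi_j=100\varrho(0.99)^{a-j}$ for $j\le a$. This function is superharmonic for $Y$ at every $j\le a$. It therefore bounds the probability of reaching $a+1$ during the time span considered. If $Y$ does not reach $a+1$, it ends this span at a site where $u(\tau_0)\le u_a(\tau_0)$.

(ii) Sum the inequalities $\dot u_j\le\varrho Lu_{j+1}+L(u_{j-1}-u_j)$, using
\[
\sum_{j\le a}2^{a-j}u_{j+1}\le1+2\Psi^-_a,\qquad\sum_{j\le a}2^{a-j}u_{j-1}\le\Psi_a^-/2.
\]
The general bound comes in the same way from $\dot u_j\le4Ku_{j+1}$.
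\end{proof}

We mostly use this lemma in continuity arguments. Bounds on $u$ give bounds on the rates through \eqref{eq:rates}, and the lemma then returns strictly better bounds on $u$.

\subsection{Pinned and travelling shocks}
In this subsection \eqref{eq:rates} is assumed to hold. When $B=1+\beta$ we write
\[
z_n=1+\beta y_n,\qquad y_n=p_n-(1-u_{n+1})/\beta.
\]
The profile is \emph{concentrated} at the edge $n$ if $u_n\le0.01$ and $y_n\ge0.75$. It is \emph{spread} if $p_n\le0.6$ for all $n$. The thresholds that make both cases stable are
\[
\theta^*=(-1,\;2,\;1+0.7\beta,\;0.1).
\]

\begin{lemma}\label{lem:pinned}
Suppose that for $\tau\ge\tau_0$ we have $B=1+\beta$, $\theta_3\le\theta_3^*$, and $\theta_k=\theta^*_k$ for $k\ne3$. If the profile is concentrated at $n$ at time $\tau_0$, then for all $\tau\ge\tau_0$,
\[
u_n\le0.02,\qquad y_n\ge0.72,\qquad\ell_{j-1}\le0.99\,r_j\quad(j>n).
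\]
\end{lemma}

\begin{proof}
All the $r_j$ are within $\kappa$ of $1$. As long as the first two inequalities hold, we have $\ell_{j-1}\ge K-\kappa$ for $j\le n$, $\ell_n\le\kappa$, and $\ell_j\le0.98+\kappa$ for $j>n$. By Lemma \ref{lem:wall}(i), $u_n$ increases by at most $200/K$, and $1-u_{n+1}$ by at most $200\kappa$. Thus $u_n\le0.011$ and $y_n\ge0.74$, and the inequalities persist.
\end{proof}

\begin{lemma}\label{lem:moving}
There is an absolute constant $D\ge1$ with the following property. Suppose that $B=1+\beta$ and $\theta=\theta^*$ for $\tau\ge\tau_0$. If the profile is spread at $\tau_0$ and $\Psi^-_a(\tau_0)\le0.01$, then $\Psi^-_{a+k}(\tau)\le0.01$ for all $k\geq0$ and $\tau\ge\tau_0+kD$.
\end{lemma}

\begin{proof}
If $0.6\le y_n\le0.65$, then $p_n\ge0.6$, $p_{n+1}\le\beta$ and $\ell_n\ge0.97$. Therefore
\[
\beta\dot y_n=(1+\beta)\dot u_{n+1}-\beta\dot u_n\le2\beta-0.58+\beta(K+2)<0.
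\]
So $y_n\le0.6$ for all $n$ and all $\tau\ge\tau_0$. In particular $\ell_n\ge0.98-\kappa$ and $r_n\le1+\kappa$ on every edge.

Whenever $u_j\le0.06$, Lemma \ref{lem:wall}(ii) gives
\begin{equation}\label{eq:decay}
\dot\Psi^-_j\le(K-1)(2/K-\Psi_j^-/3).
\end{equation}
Hence the bound $\Psi^-_a\le0.01$ persists. The chain $Y$ is dominated by a random walk which, on the scale $\tau$, jumps right at rate $1+\kappa$ and left at rate $0.98-\kappa$. Choose $D$ so that this walk visits the site to the left of its starting point within time $D-1$ with probability at least $0.97$. Since $u$ is a martingale along $Y$, we get $u_{a+1}\le0.04$ for $\tau\ge\tau_0+D-1$. Then $\Psi^-_{a+1}=u_{a+1}+2\Psi_a^-\le0.06$, and \eqref{eq:decay} brings it below $0.01$ within one more unit of time. We conclude by induction on $k$.
\end{proof}

We now fix
\begin{gather*}
t_*=T_0/2,\qquad\eta=t_*/(10D),\qquad T_1=\eta/(200K),\\
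J=[\tfrac12+3\eta,\tfrac12+7\eta],\qquad J'=[\tfrac12+2\eta,\tfrac12+8\eta],
\end{gather*}
and we require $\omega\le10^{-6}T_1$. For $\sigma\in\{0,1\}$, define
\[
\Delta^\sigma_N=\max_{x\in I_N\cap J'}\big|\EE_{0,x}[\gamma(X^N_T)]-\sigma\big|.
\]

\begin{proposition}\label{prop:dichotomy}
Suppose that $t_*\le T\le t_*+5T_1$, and that $B=1+\beta$ and $\theta=\theta^*$ for $t<t_*$. Put $\tau_*=N(T-t_*)$. The following estimates are uniform over nearby games.

\noindent(i) If Lemma \ref{lem:pinned} applies with some $\tau_0\le\tau_*$, then $\Delta^1_N=o(1)$.

\noindent(ii) If the profile is spread at $\tau_*$, then $\Delta_N^0=o(1)$.
\end{proposition}

\begin{proof}
Let $a=\lfloor N(\frac12-\eta)\rfloor$ and $b=\lceil N(\frac12+\eta)\rceil$. By Lemma \ref{lem:wall}(ii),
\[
\Psi^-_a(\tau_*)\le2^{a-n_0}\Psi^-_{n_0}(\tau_*)\le2^{1-\eta N/2}e^{40KNT_1}=o(1).
\]
Similarly $\Psi_b^+(\tau_*)=o(1)$. In case (i), the pinned edge thus lies to the left of $b$, and Lemma \ref{lem:wall}(i) gives $1-u_{b+k}(NT)\le o(1)+100(0.99)^k$. In case (ii), Lemma \ref{lem:moving} gives $u_j(NT)\le2^{j-a'}$ for $j\le a':=a+\lfloor10\eta N\rfloor$. In both cases Lemma \ref{lem:reduction} concludes.
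\end{proof}

\subsection{Identification of the limits}

\begin{proposition}\label{prop:limits}
If $T_0$ is small enough, a nearby game such that $\liminf_N\Delta^0_N=\liminf_N\Delta^1_N=0$ oscillates on $J$.
\end{proposition}

\begin{proof}
The term $c\gamma$ affects neither $\lambda$, $\mu$ nor $H_0-H_1$. For $|z|\le5$, these three functions are therefore bounded and Lipschitz in $(x,z)$ with an absolute constant. Moreover $g_0-g_1=\gamma-\frac12+G$, where $G$ is $1$-Lipschitz and $|G|\le1$.

Fix $x\in J$ and $\sigma$, and replace the terminal condition in \eqref{eq:mfg} by $\bar z_T=\sigma-\frac12+G(\xi_T)$. For small $T_0$ this system has a solution $(\xi,\bar z)$, by contraction. Along a sequence on which $\Delta^\sigma_N\to0$, we have $X_0^N\to x$ and $\gamma(X^N_T)\to\sigma$ in probability. The exit of $X^N$ from $[\frac15,\frac45]$ has probability $o(1)$, and we stop the processes there. Put
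\[
e_1=\EE\sup_t|X_t^N-\xi_t|,\qquad e_2=\sup_t\EE|Z(t,X^N_t)-\bar z_t|.
\]
The martingale part of $X^N$ vanishes in the limit. By Lemma \ref{lem:pivot}, the drifts of $X^N$ and $Z(t,X^N_t)$ are those of \eqref{eq:mfg}, up to errors that vanish in $L^1$. Integrating the first equation forward and taking conditional expectations in the second, we find
\[
e_1\le CT_0(e_1+e_2)+o(1),\qquad e_2\le e_1+CT_0(e_1+e_2)+o(1),
\]
with $C$ absolute. So $e_1\to0$ if $T_0$ is small. It follows that $\gamma(\xi_T)=\sigma$. Hence $\xi$ solves \eqref{eq:mfg} and ends on the required side of $\frac12$.
\end{proof}

\section{Generic Non-Convergence for Smooth Games}

For a game $\Gamma$, let $\Gamma^s$ be the game with terminal costs $(g_0+s,g_1-s)$. Our first main result is the following.

\begin{theorem}\label{thm:smooth}
There are a horizon $T$, an interval $J$ of positive length and a nonempty open set $\cU\subset\mathcal G_T$ such that:

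\noindent(i) the games that oscillate on $J$ form a residual subset of $\cU$;

\noindent(ii) for every $\Gamma\in\cU$, the game $\Gamma^s$ oscillates on $J$ for all $s$ in a residual subset of a neighbourhood of $0$.

\noindent In particular, there is an oscillating game whose data are polynomials, whose running costs are quadratic in the action, and whose rates depend neither on time nor on the mean field.
\end{theorem}

We take $T=t_*+5T_1$. For $0\le k\le4$, \emph{stage $k$} is the period $kT_1\le T-t\le(k+1)T_1$. The reference game has $B_0=\frac12$ and follows the schedule below. All changes are smooth and monotone, and are read in the direction of increasing $\tau$.
\[
\begin{array}{c|l}
\text{stage}&\text{parameters}\\\hline
0&B=\frac12,\quad\theta=(0.6,\;2,\;0.4,\;-1)\\
1&\theta_4\text{ rises to }0.1\\
2&\theta_1\text{ falls to }-1\\
3&B\text{ rises to }1+\beta\\
4&\theta_3\text{ rises to }1+0.7\beta
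\end{array}
\]
The function $c$ is supported in stage 3, and on $[0,t_*]$ we have $B=1+\beta$ and $\theta=\theta^*$. We choose $\omega$ so that $5\omega\sup c\le\kappa/16$, and we let $\cU$ be the set of nearby games in $\mathcal G_T$.

The proof has three parts. We show that a shock with at most one undecided site always forms. We then show that increasing $s$ displaces it. Finally, a shock which moves continuously from one edge to the next must be spread for some value of $s$.

\subsection{Formation of the shock}
In stages 0 to 2 we have $W=0$ and $B=B_0$, so \eqref{eq:rates} holds. In stages 0 and 1 it gives
\begin{equation}\label{eq:trap}
\begin{aligned}
u_n\le0.197&\quad\Longrightarrow\quad r_j\le\kappa,\quad\ell_{j-1}\ge0.97\quad(j\le n),\\
u_n\ge0.803&\quad\Longrightarrow\quad\ell_{j-1}\le\kappa,\quad r_j\ge0.97\quad(j\ge n).
\end{aligned}
\end{equation}
By Lemma \ref{lem:wall}(i), during these two stages,
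\begin{equation}\label{eq:stay}
\begin{aligned}
&\text{once $u_n\le0.195$, it stays at most $0.196$;}\\
&\text{once $u_n\ge0.805$, it stays at least $0.804$.}
\end{aligned}
\end{equation}
Call a site \emph{low} if $u_n<0.19$ at some time of stage 0, and \emph{high} if $u_n>0.81$ at some such time. The low sites form a half-line $\{n\le a\}$ and the high sites a half-line $\{n\ge b\}$, with $n_0\le a<b\le n_1$.

\begin{lemma}\label{lem:formation}
For large $N$, every game in $\cU$ has $b-a\le2$.
\end{lemma}

\begin{proof}
Let $\tau_1=NT_1$. In this proof, $a=a(\tau)$ and $b=b(\tau)$ are defined using only the times up to $\tau\le\tau_1$. Together they move at most $M$ times. Between their moves, \eqref{eq:trap} shows that $\sum_{j\le a}u_j$ has derivative at most $\kappa-0.97u_a$. Its initial value and its jumps add up to at most $M$. The same holds on the right. So $e:=u_a+1-u_b$ satisfies
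\[
\int_0^{\tau_1}e\,d\tau\le3(M+\kappa\tau_1).
\]

Suppose that $b-a\ge3$ on $[0,\tau_1]$. Put $v=u_{a+1}$, $w=u_{b-1}$ and $d=w-v$, so that $0.19\le v\le w\le0.81$. We claim that $\dot d\ge0.1$ whenever $e\le0.005$. In that case \eqref{eq:rates} gives
\begin{align*}
u_{a+1}+u_{a+2}\le1.19&\quad\Longrightarrow\quad\dot v\le\kappa-0.97(v-u_a),\\
u_{b-2}+u_{b-1}\ge0.81&\quad\Longrightarrow\quad\dot w\ge0.97(u_b-w)-\kappa.
\end{align*}
If both conditions hold, then $\dot d\ge0.97(1-d-e)-2\kappa\ge0.1$. If the second fails, then the first holds, $d<0.43$, and $\dot w\ge r_{b-1}(u_b-w)-d-\kappa$. There are two possibilities.
\begin{itemize}
\item If $w\ge0.21$, then $r_{b-1}\ge0.97$, and $\dot d\ge0.97(1-d-e)-d-2\kappa\ge0.1$.
\item If $w<0.21$, then $d\le0.02$, and $\dot d\ge0.97\cdot0.185-0.02-2\kappa\ge0.1$.
\end{itemize}
The case in which the first condition fails is symmetric. This proves the claim.

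We always have $|\dot d|\le2+2\kappa$, so $\dot d\ge0.1-500e$ between the moves of $a$ and $b$. Each move changes $d$ by at most $1$. Integrating gives
\[
0.1\tau_1-1500(M+\kappa\tau_1)\le M+1.
\]
This is false for large $N$, because $M\le2\omega N+2$ and $\omega\le10^{-6}T_1$.
\end{proof}

\begin{lemma}\label{lem:persist}
For large $N$ and every game in $\cU$, \eqref{eq:rates} holds at all times. If $b=a+1$, the profile is concentrated at the edge $a$ at the end of stage 3.
\end{lemma}

\begin{proof}
By \eqref{eq:trap} and Lemma \ref{lem:wall}(ii), $\Psi^-_{n_0}\le6\kappa$ in stage 0. Hence $\Psi^-_a\le2^{M+1}$ at the end of that stage. In stage 1 we have $\dot\Psi^-_a\le0.97(2\kappa-\Psi_a^-/3)$. So $u_a\le7\kappa$ at the end of stage 1, and likewise $1-u_b\le7\kappa$.

In stages 2 and 3, consider the maximal initial interval on which $u_a\le0.01$, $u_b\ge0.99$ and \eqref{eq:W} hold. On this interval, \eqref{eq:rates} and $z_{j-1}\ge u_j/2$ give
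\[
\ell_{j-1}\ge K-\kappa,\quad r_j\le1+\kappa\quad(j\le a),\qquad
\ell_{j-1}\le\kappa,\quad r_j\ge1-\kappa\quad(j\ge b).
\]
Lemma \ref{lem:wall}(i) improves the first two bounds to
\begin{equation}\label{eq:sharp}
u_a\le7\kappa+200/K,\qquad1-u_b\le207\kappa.
\end{equation}

To improve \eqref{eq:W}, write
\[
W_n-(B-B_0)u_n=\EE_{t,n}\int_t^Tc(s)\big(\gamma(Y_s/N)-\gamma(Y_T/N)\big)ds.
\]
In stage 3 we have $r_j\ge1-\kappa$ for all $j$. Since $b-a\le2$, the distance from $Y/N$ to $(a+b)/(2N)$ has drift at least $\frac12$ at every site. Outside the ramp this is also true in stages 0 to 2. Suppose that $t$ and $t+5\omega$ belong to stage 3. With probability $1-o(1)$, the process $Y/N$ then stays on one side of the ramp from time $t+5\omega$ until $T$. In all cases, the expectation above is at most $5\omega\sup c+o(1)<\kappa/8$ in absolute value.

The maximal interval therefore covers stages 2 and 3. For larger $\tau$, the function $W-(B-B_0)u$ solves the same linear equation as $u$, so \eqref{eq:W} persists. The last assertion follows from \eqref{eq:sharp}.
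\end{proof}

\subsection{A comparison principle}

\begin{proposition}\label{prop:comparison}
Let $s>0$ and suppose that $\Gamma,\Gamma^s\in\cU$. Denote their profiles by $u^0$ and $u^s$. For large $N$, we have $u^s_n\ge u^0_{n+5}-2\kappa$ in the window, throughout stage 0.
\end{proposition}

\begin{proof}
Let $V^1(t,x)$ be the value of $\Gamma$ at $(t,x+5/N)$, and let $V^2(t,x)$ be the value of $\Gamma^s$ at $(t,x)$. Define $\zeta^j$, $Z^j$ and $\rho^j$ from $V^j$. On $I_N\cap[\frac14,\frac34]$, let $\cL^j$ be given by the formula for $\cL$ with $\zeta^j$ in place of $\zeta$, the two end points being absorbing. In the interior, its rates differ from the true rates (shifted, if $j=1$) by a bounded amount.

\vspace{3mm}
\noindent\emph{Step 1.} We change variables to obtain a cooperative system. Put $E(t)=e^{21K(T-t)}\in[1,2]$, and
\begin{align*}
P^j_\pm&=E\,Z^j\pm2(V^j_0+V^j_1),\\
F_\pm(t,x,z)&=E\,(21Kz+H_0-H_1)\pm2(H_0+H_1).
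\end{align*}
Then $Z^j=(P^j_++P^j_-)/(2E)$. Each of $V^j_0$ and $-V^j_1$ is a combination of $P^j_+$ and $P_-^j$ with the nonnegative coefficients $\frac1{4E}\pm\frac18$. By Lemma \ref{lem:pivot}, in the interior,
\[
(\partial_t+\cL^j)P^j_\pm+F_\pm(t,x,Z^j)=O(\rho^j).
\]

The functions $F_\pm$ are nondecreasing in $z$, because $q_0+q_1\le7K$. For $|z|\le5$ they are also nondecreasing in $x$. Indeed $c=0$ in stage 0, so the slopes of $H_0$ and $H_1$ in $x$ are within $6\delta$ of $1$ and $-1$. Finally $(g_0-g_1)\pm2(g_0+g_1)$ is nondecreasing, because $B_0=\frac12$ and $\varepsilon\ge3\delta$.

\vspace{3mm}
\noindent\emph{Step 2.} We remove the error terms, keeping the generators fixed. Let $\hat P^j$ solve
\[
(\partial_t+\cL^j)\hat P^j_\pm+F_\pm\Big(t,x,\frac{\hat P^j_++\hat P^j_-}{2E}\Big)=0,
\]
with $\hat P^1_\pm(T)=(g_0-g_1)\pm2(g_0+g_1)$ and $\hat P^2_\pm(T)=\hat P_\pm^1(T)+2s$. Since $T_0$ is small, the last argument of $F_\pm$ stays in $[-5,5]$, also along the Picard iteration. Birth and death semigroups preserve monotone functions. So the Picard iterates, and hence $\hat P^1_\pm$, are nondecreasing in $x$.

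From the window, the chain with generator $\cL^j$ reaches the end points with probability $o(1)$. Dynkin's formula along this chain, Lemma \ref{lem:pivot} and Gronwall's lemma give $P^j-\hat P^j=o(1)$, uniformly on the window.

\vspace{3mm}
\noindent\emph{Step 3.} Let $R=\hat P^2-\hat P^1$. Consider the maximal interval $[t,T]$ in stage 0 on which $R_\pm\ge s$ everywhere. On this interval, $\zeta^2-\zeta^1\ge s/2-o(1)>0$ in the window. There $\cL^2$ has larger upward rates and smaller downward rates than $\cL^1$. Outside the window, Lemma \ref{lem:reduction} shows that $\zeta^1+\frac12$ and $\zeta^2+\frac12$ are both within $\kappa$ of $0$, or both within $\kappa$ of $1$. By saturation, the rates of $\cL^1$ and $\cL^2$ coincide there.

Thus $(\cL^2-\cL^1)\hat P^1_\pm\ge0$. With the monotonicity of $F_\pm$, this gives $(\partial_t+\cL^2)R_\pm\le0$, and therefore $R_\pm\ge2s$. The interval must be the whole of stage 0. For large $N$ we obtain $Z^2\ge Z^1$ in the window, and Lemma \ref{lem:reduction} concludes.
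\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}
Fix $\Gamma\in\cU$ and any $\bar s>0$ such that $\Gamma^s\in\cU$ for $0\le s\le\bar s$. Take $N$ large, and write $a^s,b^s$ for the last low site and the first high site of $\Gamma^s$.

By Proposition \ref{prop:comparison}, the site $b^0-5$ reaches the value $0.805$ in $\Gamma^{\bar s}$ during stage 0. By \eqref{eq:stay}, it is not low. Lemma \ref{lem:formation} then gives $b^{\bar s}\le b^0-4\le a^0-2$.

Let $n\in\{a^0-1,a^0\}$. The two sets
\[
\{s:\ n\text{ is low in }\Gamma^s\},\qquad\{s:\ n+1\text{ is high in }\Gamma^s\}
\]
are open in $[0,\bar s]$, and contain $0$ and $\bar s$ respectively. They cover $[0,\bar s]$ by Lemma \ref{lem:formation}. So they have a common point $s_n$, at which $(a,b)=(n,n+1)$. By Lemma \ref{lem:persist}, Lemma \ref{lem:pinned} applies to $\Gamma^{s_n}$ from the end of stage 3. Proposition \ref{prop:dichotomy}(i) gives $\Delta^1_N(\Gamma^{s_n})=o(1)$.

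Now consider $u_{a^0}(\tau_*)$ as a function of $s$. By Lemma \ref{lem:pinned}, it is at most $0.02$ at $s_{a^0}$ and at least $0.72$ at $s_{a^0-1}$. So it equals $\frac12$ at some $s'\in[0,\bar s]$. A monotone profile that takes the value $\frac12$ is spread. Proposition \ref{prop:dichotomy}(ii) gives $\Delta_N^0(\Gamma^{s'})=o(1)$.

For $\sigma\in\{0,1\}$ and $k\ge1$, the set
\[
\cU^\sigma_k=\{\Gamma\in\cU:\ \Delta^\sigma_N(\Gamma)<1/k\text{ for some }N\ge k\}
\]
is open. Since $\Gamma$ and $\bar s$ were arbitrary, it is dense in $\cU$, and also in the intersection of $\cU$ with any line $s\mapsto\Gamma^s$. By Proposition \ref{prop:limits}, every game in $\bigcap_{\sigma,k}\cU_k^\sigma$ oscillates on $J$. This proves (i) and (ii).

For the last assertion, replace $\theta$, $c$ and $\gamma$ in the reference game by polynomials so close to them that the new game lies in $\cU$. Then apply (ii) and Baire's theorem.\qed

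\begin{remark}
We do not claim that every game in $\cU$ oscillates, nor that the residual set in (ii) has positive Lebesgue measure. The next section obtains full measure, at the price of one discontinuity in time.
\end{remark}

\section{Non-Convergence for Almost Every Horizon}

A \emph{two period game} consists of a terminal cost $g$ and two pairs $(q,f)$ that do not depend on time and satisfy Assumption \ref{hyp}. The first pair is used on $[0,t_*)$ and the second on $[t_*,T]$. We give these data the $C^2$ topology, and regard $T$ as a free parameter.

\begin{theorem}\label{thm:ae}
There are a nonempty open set of two period games, and intervals $I$ and $J$ of positive length, such that every game in this set oscillates on $J$ for Lebesgue almost every horizon $T\in I$.
\end{theorem}

The reference game now has $c=0$ and $B_0=1+\beta$, so \eqref{eq:rates} always holds. We take $\theta=\theta^*$ on $[0,t_*)$ and
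\[
\theta=(-1,\;1+0.8\beta,\;-1,\;0.1)\qquad\text{on }[t_*,T].
\]
Thus only the prices of two actions change at $t_*$. The open set consists of the nearby two period games, and $I=(t_*+T_1/2,\,t_*+T_1)$.

In the second period, the profile is a function of $\tau$ that does not depend on $T$. We show that it advances one site at a time, and is alternately concentrated and spread. Below, $C$ and $c_0$ denote positive absolute constants.

\begin{lemma}\label{lem:cycle}
If $\omega$ is small enough and $N$ is large, every subinterval of $[NT_1/2,NT_1]$ of length $C$ contains an interval of length $c_0$ on which the profile of the second period is concentrated, and another on which it is spread.
\end{lemma}

\begin{proof}
For $b\le n_1$, let $\sigma_b$ be the first time at which $u_b\ge0.11$. Put $d_b=\sigma_{b-1}-\sigma_b$ and $E_b=\Psi_b^+(\sigma_b)$. Then $\sigma_{n_1}=E_{n_1}=0$. All estimates below are understood up to time $NT_1$.

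\vspace{3mm}
\noindent\emph{Step 1. The shock advances.} While $u_b\ge0.105$, we have $\ell_{j-1}\le\kappa$ and $r_j\ge1-\kappa$ for $j\ge b$. By Lemma \ref{lem:wall}, this remains true at all times after $\sigma_b$, and
\begin{equation}\label{eq:E}
\Psi^+_b(\sigma_b+h)\le e^{-h/4}E_b+6\kappa,\qquad E_{b-1}\le2+2e^{-d_b/4}E_b.
\end{equation}
If $\Psi_b^+\le\beta/20$ and $u_{b-1}\le0.11$, then $p_{b-1}\ge0.88$ and $y_{b-1}\ge0.83$. Hence $r_{b-1}\ge2K$ and $\dot u_{b-1}\ge1$. It follows that
\begin{equation}\label{eq:d}
d_b\le4\log(1+E_b)+C.
\end{equation}
Together, \eqref{eq:E} and \eqref{eq:d} give $\log(1+E_{b-1})\le\log(1+E_b)-d_b/4+C$. Summing, we get $\sigma_{n_1-k}\le Ck$. We also have $E_{n_1-k}\le2^{k+1}$ by \eqref{eq:E}.

\vspace{3mm}
\noindent\emph{Step 2. One cycle.} Let $b\le n_0$. As long as $u_{b-1}\le0.05$ and $y_{b-1}\le0.78$, we have $\ell_{j-1}\ge K-\kappa$ and $r_j\le1+\kappa$ for $j\le b-1$. By Lemma \ref{lem:wall}(i), $u_{b-1}\le200/K$ until the first time $\sigma'_b$ at which $y_{b-1}=0.78$. In particular $\sigma_b<\sigma'_b<\sigma_{b-1}$.

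At time $\sigma'_b$ we have $u_b\ge1-\beta$. So there is a last time $\sigma''_b\in(\sigma_b,\sigma_b')$ at which $u_b=\frac12$. Between $\sigma''_b$ and $\sigma'_b$ we have $y_b\le\frac12$, and therefore $\dot u_b\le2(1-u_b)$. This gives $d_b\ge\frac12\log\frac1{2\beta}\ge6$, and \eqref{eq:E} yields $E_{b-1}\le2+E_b/2$.

\vspace{3mm}
\noindent\emph{Step 3. Conclusion.} For $b\le n_0-M-2$ we now have $E_b\le5$, and so $6\le d_b\le C$. These sites are reached after a time at most $C(M+1)$, which is less than $NT_1/2$ if $\omega$ is small. From then on, every interval of a suitable fixed length contains a time $\sigma'_b$ and a time $\sigma''_b$. The derivatives of $u_n$ and $y_n$ are bounded by an absolute constant. So the profile is concentrated on an interval of length $c_0$ around $\sigma_b'$, and spread on such an interval around $\sigma''_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
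Let $S_N^1$ be the set of $T\in I$ for which the profile is concentrated at $\tau_*=N(T-t_*)$, and $S^0_N$ the set for which it is spread. By Lemma \ref{lem:cycle}, there is $c_1>0$ such that $\liminf_N|S^\sigma_N\cap I'|\ge c_1|I'|$ for every interval $I'\subset I$. The set $S^\sigma=\limsup_NS^\sigma_N$ therefore satisfies $|S^\sigma\cap I'|\ge c_1|I'|$ for every such $I'$. By Lebesgue's density theorem, it has full measure in $I$.

For $T\in S^0\cap S^1$, Proposition \ref{prop:dichotomy} gives $\liminf_N\Delta^0_N=\liminf_N\Delta^1_N=0$. By Proposition \ref{prop:limits}, the game oscillates on $J$.
\end{proof}

\section*{Appendix: Uniqueness of the Equilibrium with Finitely Many Players}

We prove Proposition \ref{prop:unique}. For Markov strategies the result goes back to \cite{gomes}.

Consider the coupled Bellman equations for the values $v^n(t,\mathbf x)$, $\mathbf x\in\{0,1\}^N$, in which each player uses the minimizer of her Hamiltonian. This is a system of ordinary differential equations with a locally Lipschitz right-hand side. On its interval of existence, $v^n$ is the expected cost of a feedback profile, so $|v^n|\le\|g\|_\infty+T\|f\|_\infty$. The solution is therefore global and unique. By uniqueness it is symmetric in the players, and the system reduces to \eqref{eq:nash}. By Dynkin's formula, no predictable deviation is profitable.

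Conversely, take any Nash equilibrium. The best response problem of player $n$ is described by a backward stochastic differential equation driven by the $N$ reference chains of the weak formulation. All controlled laws are equivalent to the reference law, and the Hamiltonian has a unique minimizer. So her optimal action equals this minimizer, evaluated along the solution, almost everywhere. This is the argument of Proposition 3.9 of \cite{cw}, with the results of the appendix of that paper in place of those for one chain.

The $N$ value processes thus solve a single system of backward equations, whose driver does not depend on the equilibrium considered. They are bounded, and so are their jumps. The driver may therefore be truncated to a globally Lipschitz one. Such a system has at most one square integrable solution \cite{cohen}, and $(v^n(t,\mathbf X_t))_n$ is a solution. The equilibrium is therefore the one constructed above.\qed

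\end{document}
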